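\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[total={15cm,22.5cm}]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\FF}{{\cal F}}
\newcommand{\HH}{{\cal H}}
\newcommand{\PP}{{\cal P}}
\newcommand{\CC}{{\cal C}}
\newcommand{\QQ}{{\cal Q}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title{Hereditary subgraphs of a random graph:\\ the range of edge probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\PP$ be a non-trivial hereditary property and let $k$ be the least
chromatic number of a graph outside $\PP$. Alon, Krivelevich and Samotij showed
that, for fixed $p\in(0,1)$, a largest subgraph of $G(n,p)$ in $\PP$ typically has
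$(1-\frac1{k-1}+o(1))p\binom n2$ edges, and asked for which $p=p(n)$ this is true.
We prove that it is true whenever
$$
p\gg n^{-1/m_2(L)}\qquad\text{and}\qquad 1-p\gg n^{-1/m_2(\overline L)}
$$
for some $k$-chromatic graph $L\notin\PP$ with at least $2\cdot10^4k^3$ vertices.
For the property of having no induced copy of $L$ both conditions are best
possible, unless the $2$-density of $\overline L$ is attained by a clique.
Some lower bound on the order of $L$ is necessary.
\end{abstract}

\section{Introduction}

Let $\PP$ be a hereditary graph property that is non-trivial, meaning that every
edgeless graph has it and some graph does not. Write $k(\PP)$ for the least
chromatic number of a graph outside $\PP$, and $\ex(G,\PP)$ for the largest number of
edges in a subgraph of $G$ with property $\PP$. Alon, Krivelevich and
Samotij~\cite{AKS} proved that for fixed $p\in(0,1)$ and $k=k(\PP)$, with high
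probability (whp),
\begin{equation}\label{e:main}
\ex(G(n,p),\PP)=\left(1-\frac1{k-1}+o(1)\right)p\binom n2 .
\end{equation}
They noted that their proof works when $\min\{p,1-p\}\ge n^{-c}$ for some
$c=c(\PP)>0$, and asked for which edge probabilities \eqref{e:main} holds.

Let $\overline H$ be the complement of a graph $H$ and $\alpha(H)$ its independence
number. The $2$-density $m_2(H)$ is the maximum of $1/2$ and of the ratios
$(e(H')-1)/(v(H')-2)$ over subgraphs $H'\subseteq H$ with at least three vertices.
Our main result is the following.

\begin{theo}\label{t:main}
Let $\PP$ be a non-trivial hereditary property and let $k=k(\PP)$. Let $L_1,L_2$ be
$k$-chromatic graphs outside $\PP$, possibly equal, and put
$D=\max\{m_2(\overline{L_2}),10^4k^2\}$. If
$$
p\gg n^{-1/m_2(L_1)}\qquad\text{and}\qquad 1-p\gg n^{-1/D},
$$
then \eqref{e:main} holds whp.
\end{theo}

If $L_2$ has at least $2\cdot 10^4k^3$ vertices, then its complement has a clique of order
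$2\cdot10^4k^2$, and so $D=m_2(\overline{L_2})$. For each $k$ this covers all but finitely
many $k$-chromatic graphs. The next theorem gives the matching construction.
Here $\FF_L$ is the property of having no induced copy of $L$.

\begin{theo}\label{t:sharp}
If $m_2(\overline L)>(\alpha(L)+1)/2$, then there is $c>0$ such that, whenever
$1-p\le cn^{-1/m_2(\overline L)}$, whp $\ex(G(n,p),\FF_L)=(1-o(1))\binom n2$.
\end{theo}

\begin{coro}\label{c:both}
Let $L$ be a $k$-chromatic graph, $k\ge2$, with at least $2\cdot10^4k^3$ vertices and with
$m_2(\overline L)>(\alpha(L)+1)/2$. Then, for $p\gg n^{-2}$, whp
$$
\frac{\ex(G(n,p),\FF_L)}{p\binom n2}=o(1)+
\begin{cases}
1&\text{if } p\ll n^{-1/m_2(L)},\\
1-\frac1{k-1}&\text{if } p\gg n^{-1/m_2(L)}\text{ and }1-p\gg n^{-1/m_2(\overline L)},\\
1&\text{if } 1-p\ll n^{-1/m_2(\overline L)}.
\end{cases}
$$
\end{coro}

The first line is the usual observation that one may delete an edge from every copy of
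a densest subgraph of $L$. The condition on $m_2(\overline L)$ says that no clique
attains this $2$-density. It holds whenever the average degree of $\overline L$ exceeds
$\alpha(L)+1$. Thus the corollary applies to all long cycles and paths, and more generally to
all large graphs of bounded degree without isolated vertices.

The range $p=o(1)$ of Theorem~\ref{t:main} is from~\cite{AKS}, where it is deduced from the
theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}. What is new here is the
range where $p$ is close to $1$. The later papers of Fox, Nenadov and Pham~\cite{FNP} and of
Clifton, Liu, Mattos and Zheng~\cite{CLMZ} improve the error term in \eqref{e:main} for $k=2$ and
fixed $p$. The closest work on $p\to1$ concerns the graph $L$ with $r$ vertices and a
single edge. In the complement, this is $K_r$-bootstrap percolation. For $r\ge5$ its threshold was found up to
logarithmic factors by Balogh, Bollob\'as and Morris~\cite{BBM}; Bartha and
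Kolesnik~\cite{BK} removed these factors from the upper bound, and Bartha, Kolesnik, Kronenberg and
Peled~\cite{BKKP} located it asymptotically. In that process every step is forced. When $L$ has
more edges there is a choice of how to destroy each induced copy, and all possible choices have to
be controlled.

Section~2 contains the proofs. Section~3 shows that the term $10^4k^2$ cannot simply be
dropped and describes what is left open. We ignore rounding throughout.

\section{The proofs}

A graph $G$ has a $(k-1)$-colorable subgraph with at least $(1-\frac1{k-1})e(G)$ edges,
so the lower bound in \eqref{e:main} only requires $pn^2\to\infty$. For the upper bound we
pass to a subsequence on which either $p\to0$ or $p\ge p_0$ for a constant $p_0>0$. In the
first case we apply to $L=L_1$ the following result \cite[Proposition~2.1]{AKS}: if $L$ has an
edge and $n^{-1/m_2(L)}\ll p\ll1$, then whp
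$\ex(G(n,p),\FF_L)\le(1-\frac1{\chi(L)-1}+o(1))p\binom n2$. So assume that $p\ge p_0$.
The case $L_2=K_2$ is trivial, and we exclude it.

We work in the complement. Let $M=\overline{L_2}$ and $h=v(M)\ge3$, partition $V(M)$ into
cliques $M_1,\dots,M_k$, and put $q=n^{-1/D}$. A \emph{completion} of a graph $\Gamma$ is a
graph $F\supseteq\Gamma$ on the same vertex set with no induced copy of $M$. If $G'\subseteq G$
lies in $\PP$, then $\overline{G'}$ is a completion of $\overline G$. For $J\subseteq V(M)$ let
$e(J)$ be the number of edges of $M$ inside $J$, and let $s(J)=D(|J|-2)+1-e(J)$. Then
\begin{equation}\label{e:slack}
n^{|J|}q^{e(J)}=q^{1-s(J)}n^2,\qquad\text{and}\qquad s(J)\ge0\ \text{ if }|J|\ge2 .
\end{equation}
Implicit constants may depend on $M$, $k$ and $D$. An event is \emph{overwhelmingly likely} if
it fails with probability $e^{-\omega(n)}$. The main step is the following.

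\begin{prop}\label{p:dense}
There are constants $K,\delta>0$ such that it is overwhelmingly likely that every completion
of $G(n,Kq)$ has at least $\delta n^2$ edges.
\end{prop}

Every copy of $M$ in a completion $F$ has a \emph{chord}, that is, a non-edge of $M$ that is
mapped to an edge of $F$. From a part of $F$ that is denser than the random graph we shall
build many copies of $M$. Their chords form a still denser part of $F$, and we repeat. As in
the container method, the union bound over $F$ is possible because each round uses only a
small piece of $F$ that has a short description.

\subsection{A sampling lemma}

Let $\HH$ be a nonempty family of injections $V(M)\to[n]$, let $R$ be a set of edges and $T$ a set
of non-edges of $M$, and let $\Gamma=G(n,q_*)$. For $J\subseteq V(M)$ let $e_R(J)$ count the
edges of $R$ inside $J$, let $c(J)$ be the probability that two independent uniform members of $\HH$
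agree on $J$, and put
$$w(J)=q_*^{e_R(J)}/c(J).$$
Given $m\le w(V(M))=q_*^{|R|}|\HH|$, \emph{mark} each injection independently with probability
$\pi=m/w(V(M))$. Call $\phi\in\HH$ \emph{present} if it is marked and $\phi(R)\subseteq\Gamma$.
The expected number of present maps is $m$. A family $\CC\subseteq\HH$ is \emph{separated} if the
pairs $\phi(e)$, with $\phi\in\CC$ and $e\in T$, are all distinct.

\begin{lemma}\label{l:sample}
There is $a=a(h)\in(0,1)$ with the following property. Suppose that $0<b\le m$, that
$w(J)\ge m/a$ whenever $|J|\ge3$ or $J\in T$, and that $w(J)\ge b$ for $J\in R$. Let $\cA$ be a
property of families that passes to subfamilies, and that the family of all present maps has with
probability at least $0.9$. Then, with probability at least $1-2e^{-ab}$, there is a separated
family of $m/4$ present maps with property $\cA$.
\end{lemma}

\begin{proof}
Say that $(\phi,\phi')$ has type $(J,J')$ if $\phi(J)=\phi'(J')$ is the intersection of the two images.
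Such maps share at most $(e_R(J)+e_R(J'))/2$ images of edges of $R$. By Cauchy--Schwarz, a
random pair from $\HH$ has type $(J,J')$ with probability at most $h!\sqrt{c(J)c(J')}$. Hence
the expected number of pairs of distinct present maps of type $(J,J')$ is at most
\begin{equation}\label{e:pairs}
h!\,m^2/\sqrt{w(J)w(J')}.
\end{equation}

Our probability space is a product, with a coordinate for each pair of vertices and for each mark.
A present map \emph{uses} its mark and the pairs in $\phi(R)$. Let $\lambda_i$ be the number of
present maps that use coordinate $i$. By \eqref{e:pairs}, the expectation of $\sum\lambda_i^2$ and the variance of
the number of present maps are both $O(m^2/b)$. Also, the expected number of non-separated pairs of
present maps is $O(am)$. Take $a$ small. We may assume that $b$ is large, as otherwise $2e^{-ab}\ge1$.
Apply the inequalities of Chebyshev and Markov, and delete a map from each non-separated pair. With
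probability at least $1/2$ we obtain a separated family of $m/2$ present maps with property $\cA$,
and moreover $\|\lambda\|_2=O(m/\sqrt b)$.

Let $x$ be such an outcome, and let $\cB$ be the event that the conclusion of the lemma fails. In any
$y\in\cB$ more than $m/4$ of these maps are not present, so $\sum_{i:x_i\ne y_i}\lambda_i\ge m/4$.
Thus the convex distance
$$d(x,\cB)=\sup_{\|\xi\|_2=1}\ \inf_{y\in\cB}\sum_{i:x_i\ne y_i}\xi_i$$
is $\Omega(\sqrt b)$. Talagrand's inequality~\cite{Ta} states that
$\Pr(\cB)\Pr(d(\cdot,\cB)\ge z)\le e^{-z^2/4}$ for all $z\geq 0$. Therefore $\Pr(\cB)\le2e^{-\Omega(b)}$.
\end{proof}

\subsection{Completions are dense}

We first choose the edges of $M$ that will be embedded into the denser part of $F$. Put $t=20k$.

\begin{lemma}\label{l:core}
There are $I\subseteq[k]$ and sets $Z_i\subseteq M_i$, $i\in I$, each split into two halves of size
$t$, with the following property. If $g(J)$ is the number of pairs in $J$ that join the two halves of some
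$Z_i$, then $s(J)+g(J)\ge82k^2$ for every $J\subseteq V(M)$ with $|J|\ge3$.
\end{lemma}

\begin{proof}
Call $J$ \emph{tight} if $|J|\ge3$ and $s(J)<82k^2$. If $3\le|J|\le D$, then
$s(J)\ge(|J|-2)(D-\frac{|J|+1}2)\ge\frac{D-1}2$. So each tight set has more than $D$ vertices, and
has at least $D/k$ in some $M_i$. Let $I$ be the set of indices $i$ that arise in this way. For
$i\in I$ choose a tight $J_i$ that minimizes $|J_i\cap M_i|$ subject to $|J_i\cap M_i|\ge D/k$, and let $Z_i$
be any $2t$-subset of $J_i\cap M_i$.

Let $J$ be tight with $|J\cap M_i|\ge D/k$, and put $x=|(J_i\setminus J)\cap M_i|$. By minimality,
$|(J\setminus J_i)\cap M_i|\ge x$. As $M_i$ is a clique,
$$
x^2\le e(J\setminus J_i,J_i\setminus J)=s(J)+s(J_i)-s(J\cup J_i)-s(J\cap J_i)\le164k^2-s(J\cap J_i).
$$
If $|J\cap J_i|\le1$, then $x\ge D/k-1$ while the right side is at most $164k^2+2D$. This
contradicts $D\ge10^4k^2$. So $s(J\cap J_i)\ge0$ and $x\le13k$, whence $g(J)\ge t^2-tx\ge140k^2$.
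\end{proof}

An edge of $M$ is \emph{crossing} if it joins the two halves of some $Z_i$, a \emph{side} edge if it lies
inside a half, and \emph{fresh} otherwise. In this subsection $R$ is the set of fresh edges and $T$ is
the set of all non-edges.

Put $A=4t^2+h^2$. To a parameter $C$ we attach
$$\Lambda=C^A,\qquad f=q\Lambda,\qquad\tau=\Lambda^{-2}.$$
We always assume that $C$ exceeds a large constant and that $f\le1$. A \emph{$C$-seed} is a graph $X$ on
$[n]$ with exactly $f\tau n^2$ edges such that
\begin{itemize}
\item $[n]$ splits into $1/\tau$ \emph{blocks} of size at most $2\tau n$, and each edge of $X$ lies inside a block;
\item each connected graph $H$ with $1\le e(H)\le2t^2$ has at most
$(Cf)^{e(H)}\tau^{v(H)-1}n^{v(H)}$ labelled copies in $X$.
\end{itemize}
A seed is \emph{$\kappa$-robust} if any $\kappa n$ vertices meet at most half of its edges. The bound
for the two-edge path gives $\sum_v\deg_X(v)^2\le2(Cf\tau)^2n^3$. So, by Cauchy--Schwarz, every
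$C$-seed is $1/(8C^2)$-robust.

A graph $\Gamma'$ on $[n]$ is \emph{$\rho$-uniform} if $|e(U,W)-\rho|U||W||\le n^{3/2}$ for all
$U,W\subseteq[n]$. For $\rho=O(q)$, Chernoff's bound shows that $G(n,\rho)$ is overwhelmingly likely to
be $\rho$-uniform. We use uniformity as follows. Suppose we count maps of a fixed $v$-vertex graph into
single blocks, with some edges sent to $X$ and the others to $\Gamma'$. Replacing the latter conditions, one at a time,
by the constant weight $\rho$ changes the count by $O(\tau^{-1}n^{3/2}(\tau n)^{v-2})$. Non-injective
maps contribute $O(\tau^{-1}(\tau n)^{v-1})$. Since $\tau\ge q^2$, both errors are
$o(n^{-1/3}\tau^{v-1}n^v)$. They are negligible in all our applications, where the main term is
$\Omega(q^{8t^2}\tau^{v-1}n^v)$ and $q^{8t^2}\ge n^{-0.32}$.

\begin{lemma}\label{l:family}
Let $X$ be a $\kappa$-robust $C$-seed with $\kappa\ge1/(8C^2)$, and put $\beta=8t^2/\kappa^2\le C^5$. Let
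$\Gamma'$ be $q_*$-uniform, where $q/C\le q_*\le q$. There is a family $\HH$ of exactly
\begin{equation}\label{e:size}
\tfrac12n^h\left((f/4)^{t^2}q_*^{t(t-1)}\tau^{2t-1}\right)^{|I|}
\end{equation}
injections that send crossing edges to $X$ and side edges to $\Gamma'$, such that:
\begin{itemize}
\item[(i)] if $u\ne v$ are not in a common $Z_i$ and $\phi\in\HH$ is uniform, then $(\phi(u),\phi(v))$ takes
each value with probability at most $\beta/n^2$;
\item[(ii)] $w(J)\ge q\Lambda^7n^2$ whenever $|J|\ge3$;
\item[(iii)] $w(J)\ge qn^2/(4\Lambda^4)$ for every edge $J$ of $M$.
\end{itemize}
\end{lemma}

By (i), also $w(J)\ge n^2/\beta$ for $J\in T$, and $w(J)\ge q_*n^2/\beta$ for $J\in R$.

\begin{proof}
Call a $2t$-tuple of distinct vertices \emph{good} if the pairs between its two halves are in $X$ and
the pairs inside the halves are in $\Gamma'$. Delete any $\kappa n$ vertices, and pad each block to size
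$2\tau n$ with isolated vertices. The average density of $X$ in a block is then at least $f/4$. By convexity, there
remain at least $\tau^{-1}(2\tau n)^{2t}(f/4)^{t^2}$ homomorphisms from $K_{t,t}$ to $X$. By uniformity,
there remain at least
$$Q=(f/4)^{t^2}q_*^{t(t-1)}\tau^{2t-1}n^{2t}$$
good tuples.

As in the supersaturation arguments of Morris and Saxton~\cite{MS}, take a maximal family of good
tuples in which each vertex occurs at most $2tQ/(\kappa n)$ times. Either $\kappa n$ vertices reach this
bound, or the family contains all good tuples that avoid some $\kappa n$ vertices. In both cases it has at
least $Q$ members. Let $\QQ$ consist of exactly $Q$ of them. Each entry of a uniform member of $\QQ$ takes
any given value with probability at most $2t/(\kappa n)$.

Let $S$ be a set of at least two positions. Suppose that $g$ of its pairs join the two halves and the other
$g'=\binom{|S|}2-g$ do not. Apply the definition of a seed to two copies of $K_{t,t}$ glued along $S$, and use
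uniformity. The number of pairs of good tuples that agree on $S$ is at most
$$2(Cf)^{2t^2-g}q_*^{2t(t-1)-g'}\tau^{4t-|S|-1}n^{4t-|S|}.$$
Dividing by $Q^2$, we see that two independent uniform members of $\QQ$ agree on $S$ with probability at most
\begin{equation}\label{e:coll}
\frac{C^{4t^2}\tau^{1-|S|}}{n^{|S|}f^gq^{g'}}\le\frac{\Lambda^{2|S|-g}}{n^{|S|}q^{\binom{|S|}2}} .
\end{equation}
The last bound also holds for $|S|\le1$.

Map the sets $Z_i$ to independent uniform members of $\QQ$, and map the other vertices of $M$ independently
and uniformly to $[n]$. A $1-o(1)$ fraction of these maps are injective. Let $\HH$ consist of injective ones,
exactly half of the total. The uniform measure on $\HH$ is at most twice the product measure. This gives
\eqref{e:size} and (i), and together with \eqref{e:coll} it gives (iii). Finally, let $|J|\ge3$. The sets
$Z_i$ have at most $2kt=40k^2$ vertices in all, and $q^{-1}\ge\Lambda$. So \eqref{e:coll}, \eqref{e:slack} and
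Lemma~\ref{l:core} give
$$
w(J)\ge\tfrac14C^{-\binom h2}n^{|J|}q^{e(J)}\Lambda^{g(J)-80k^2}
\ge qn^2\Lambda^{s(J)+g(J)-80k^2-1}\ge q\Lambda^7n^2. \qedhere
$$
\end{proof}

\begin{lemma}\label{l:cascade}
There is a constant $K$ such that it is overwhelmingly likely that every completion of $G(n,Kq)$ has
at least $q^{1/(A+2)}n^2$ edges.
\end{lemma}

\begin{proof}
Let $C_j=C_0^{6^j}$, with associated parameters $\Lambda_j,f_j,\tau_j$. Fix a large constant $K_0$, and
choose $C_0\in[K_0,K_0^6]$ and $\ell=O(\log\log n)$ so that $f_\ell=q^{1/(A+2)}$. Then
$C_\ell=f_\ell^{-(A+1)/A}$, so for all $1\le j\le\ell$ we have
\begin{equation}\label{e:room}
f_jC_{j-1}^5\le f_\ell C_\ell^{5/6}=o(1).
\end{equation}
Put $q_j=2^{-j}q$. Take independent random graphs $\Gamma_0=G(n,4f_0)$ and $\Gamma_j,\Gamma_j'=G(n,q_j)$ for
$1\le j\le\ell$. Their union can be coupled inside $G(n,Kq)$ for a constant $K$. It is overwhelmingly
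likely that $\Gamma_0$ and all $\Gamma'_j$ are uniform.

In round $j$ we use Lemmas~\ref{l:family} and~\ref{l:sample} with
$$C=C_{j-1},\quad \kappa=1/(8C^2),\quad q_*=q_j,\quad\Gamma'=\Gamma_j',\quad\Gamma=\Gamma_j,\quad
m=32f_jn^2,\quad b=qn^2/C^6 .$$
The hypotheses of Lemma~\ref{l:sample} hold by Lemma~\ref{l:family} and \eqref{e:room}, since
$f_j=q\Lambda_{j-1}^6$. By \eqref{e:size}, the marking probability $\pi_j$ does not depend on the seed.
We may therefore use one set of marks for all seeds in round $j$, independently of the other rounds.

\medskip\noindent\emph{Certified sets.}
Two injections are \emph{edge-disjoint} if they are distinct and their images of $E(M)$ are disjoint.
A set $E$ of pairs is \emph{$0$-certified} if $E\subseteq\Gamma_0$. It is \emph{$j$-certified} if there are
pairwise edge-disjoint injections $\phi_e$, $e\in E$, such that
\begin{itemize}
\item $\phi_e$ is marked in round $j$ and maps some non-edge of $M$ onto $e$;
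\item $\phi_e$ maps fresh edges to $\Gamma_j$ and side edges to $\Gamma'_j$;
\item the set of all images of crossing edges under these maps is $(j-1)$-certified.
\end{itemize}
Subsets of certified sets are certified. By induction and independence, a given $E$ is $j$-certified with
probability at most $u_j^{|E|}$, where $u_0=4f_0$ and
$$
u_j=h^2n^{h-2}\pi_j\,q_j^{|R|+|I|t(t-1)}u_{j-1}^{|I|t^2}
=64h^2f_j\left((4u_{j-1}/f_{j-1})^{t^2}\Lambda_{j-1}^{4t-2}\right)^{|I|}.
$$
Hence $\log(u_j/f_j)\le K_1^{j+1}\log C_0$ for a constant $K_1$ independent of $K_0$. A $C_j$-seed has
$m_j=f_j\tau_jn^2=qn^2/\Lambda_j$ edges. If $K_0$ is large, the expected number of $j$-certified sets of this
size is at most
$$(3n^2u_j/m_j)^{m_j}=(3\Lambda_j^2u_j/f_j)^{m_j}\le e^{C_jm_j}.$$
As $m_j\ge q^2n^2$, it is overwhelmingly likely that for every $j$ there are at most
$\exp(2qn^2C_j^{1-A})$ of them.

\medskip\noindent\emph{The families in round $j$.}
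Write $C,\Lambda$ for $C_{j-1},\Lambda_{j-1}$. Condition on the earlier rounds and on $\Gamma_j'$. For
each $(j-1)$-certified $C$-seed $X$, fix a family $\HH$ as in Lemma~\ref{l:family}. Let $\cA$ be the
following property of $\CC\subseteq\HH$, with suitable constants independent of $K_0$.
\begin{itemize}
\item[(a)] Only $O(m^2\Lambda^4/(qn^2))$ pairs of distinct members of $\CC$ fail to be edge-disjoint.
\item[(b)] Let $H$ be connected with $1\le e(H)\le2t^2$. Only $O((\beta f_j)^{e(H)}n^{v(H)})$ labelled copies
of $H$ in $K_n$ admit pairwise edge-disjoint maps $\phi_e\in\CC$, one for each edge $e$ of the copy, with $\phi_e$
sending a non-edge onto $e$.
\end{itemize}
For the family of all present maps, the count in (a) has expectation of the stated order by \eqref{e:pairs} and
parts (ii) and (iii) of Lemma~\ref{l:family}. The same is true of (b). Indeed, edge-disjoint maps are present independently, and
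by part (i) the expected number of present maps that send a non-edge onto a given pair is at most $h^2\beta m/n^2$.
So Markov's inequality allows us to use $\cA$ in Lemma~\ref{l:sample}.

The failure probability $2\exp(-aqn^2/C^6)$ beats the number $\exp(2qn^2C^{1-A})$ of seeds. It is therefore
overwhelmingly likely that, in every round $j$, every $(j-1)$-certified $C_{j-1}$-seed has a separated family $\CC$ of
$8f_jn^2$ present maps that satisfies (a) and (b). Assume that all the likely events above occur.

\medskip\noindent\emph{The induction.}
Let $F$ be a completion. We show that $F$ contains a $j$-certified $C_j$-seed for every $j<\ell$. For
$j=0$, split $[n]$ into $1/\tau_0$ equal blocks and take any $m_0$ edges of $\Gamma_0$ inside the blocks. By
uniformity there are enough such edges, and they form a $C_0$-seed.

Suppose that $F$ contains a $(j-1)$-certified $C_{j-1}$-seed, and let $\CC$ be its family. Each $\phi\in\CC$
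embeds $M$ in $F$, so we may choose a chord for it. These $8f_jn^2$ chords are distinct, since $\CC$ is separated.
For $j=\ell$ this proves the lemma.

For $j<\ell$, color $[n]$ uniformly at random with $1/\tau_j$ colors, and keep the maps whose chord is
monochromatic. These events have probability $\tau_j$ and are pairwise independent. So, with probability $1-o(1)$,
we keep at least $4m_j$ maps and every color class has size at most $2\tau_jn$. By (a), the expected number of
kept pairs that are not edge-disjoint is
$$O\big(\tau_j^2f_j^2n^2\Lambda^4/q\big)=O(m_j\Lambda^4/\Lambda_j)=O(m_j/\Lambda^2).$$
Each copy counted in (b) is monochromatic with probability $\tau_j^{v(H)-1}$, and $\beta\le C_j/C$.
By Markov's inequality, some coloring has all the following properties: the two likely events hold, at most $m_j$ kept
pairs are not edge-disjoint, and for each $H$ at most $(C_jf_j)^{e(H)}\tau_j^{v(H)-1}n^{v(H)}$ of the copies in (b) are
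monochromatic. Delete one map from each such pair. The chords of any $m_j$ remaining maps form a $j$-certified
$C_j$-seed in $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:dense}]
We run one more round, this time with $\kappa$ constant. Define $C$ by $qC^{A+1}=2$, so that $f=2/C$ and
$f\ll q^{1/(A+2)}$. Inside $G(n,Kq)$ take independent graphs $\Gamma,\Gamma'=G(n,q)$, and assume that $\Gamma'$ is
$q$-uniform. By Lemma~\ref{l:cascade} and a union bound, if $K$ is large we may also assume that in every
completion $F$ any $n/2$ vertices span at least $2fn^2$ edges.

Take a maximal subgraph of $F$ with maximum degree at most $8fn$. It has at least $2fn^2$ edges, because either $n/2$
vertices have full degree, or it contains all edges of $F$ inside some set of $n/2$ vertices. Color $[n]$ at
random with $1/\tau$ colors and keep the monochromatic edges. For some coloring the classes have size at most
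$2\tau n$, at least $f\tau n^2$ edges are kept, and all degrees are at most $16f\tau n$. Any $f\tau n^2$ kept edges form a
$1/32$-robust $C$-seed in $F$; the bounds on subgraph counts are automatic since $Cf=2$.

For each $1/32$-robust $C$-seed, apply Lemma~\ref{l:family} with $q_*=q$ and $\kappa=1/32$. Now $\beta$ is a constant
and $q\Lambda^7\ge1$, so Lemma~\ref{l:sample} applies with $m=an^2/\beta$ and $b=qn^2/\beta$. There are at most
$n^{2qn^2/\Lambda}=e^{o(qn^2)}$ seeds. Hence it is overwhelmingly likely that each has a separated family of $m/4$
present maps. For a seed inside $F$, these maps have $m/4$ distinct chords in $F$.
\end{proof}

\subsection{The upper bound}

Proposition~\ref{p:dense} will supply almost complete subsets of any completion. The next lemma finds an induced copy
of $M$ among $k$ such sets. Regular pairs are meant in the sense of Szemer\'edi; see~\cite{KS} for
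the regularity and counting lemmas.

\begin{lemma}\label{l:cross}
For every $\theta\in(0,1/2)$ there is $\eta=\eta(\theta)\in(0,\theta)$ such that whp no completion $F$ of
$\Gamma=G(n,q)$ has disjoint sets $V_1,\dots,V_k$ of a common size $N\ge n/\log n$ with the following properties:
each $F[V_i]$ has density at least $1-\eta$, and each pair $(V_i,V_j)$ is $\eta$-regular in $F$ with density in
$[0,\eta]\cup[\theta,1-\theta]$.
\end{lemma}

\begin{proof}
Consider any graph $F$ with such sets. Call $ij$ \emph{light} if the density of $(V_i,V_j)$ is at most $\eta$, and
\emph{heavy} otherwise. Also call each $ii$ heavy. Let $R$ and $T$ be the sets of edges and of non-edges of $M$
between $M_i$ and $M_j$, over all light $ij$. An injection with $\phi(M_i)\subseteq V_i$ for all $i$ is \emph{correct} if
it preserves adjacency and non-adjacency on all pairs outside $R\cup T$. By the counting lemma, if $\eta$ is
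small then there are at least $\gamma N^h$ correct maps, where $\gamma=\theta^{h^2}/2$.

We pass to a subfamily that has a short description. For each heavy $ij$, independently color $V_i\cup V_j$ at random
with $r=q^{-2}$ colors. A map is \emph{aligned} if, for each heavy $ij$, the set $\phi(M_i\cup M_j)$ is monochromatic in
the corresponding coloring. Each vertex of $V_i$ receives a vector of $d_i\le k$ colors. Write $d(x)=d_i$ for $x\in M_i$, and let $y$
be the number of colorings. A given injection is aligned with probability $\rho=r^{y-\sum_xd(x)}$. Since
$r^k\le\sqrt n$, with probability $1-n^{-\omega(1)}$ each vector occurs $(1+o(1))N/r^{d_i}$ times in $V_i$, for every $i$.
So we can fix colorings with this property for which the family $\HH$ of correct aligned maps has size at least
$\gamma\rho N^h/2$.

Let $J\subseteq V(M)$, and suppose that $y_J$ of the colorings involve a class that meets $J$. A map defined on $J$ has at
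most $2r^{y-y_J}\prod_{x\notin J}(N/r^{d(x)})$ aligned extensions. Therefore
$$c(J)\le(4/\gamma)N^{-|J|}r^{\sum_{x\in J}d(x)-y_J}.$$
For $J\in R\cup T$ the exponent of $r$ is zero. Taking $q_*=q$, we get $w(J)\ge\gamma N^2/4$ for $J\in T$ and
$w(J)\ge\gamma qN^2/4$ for $J\in R$. For $|J|\ge3$, using $N\ge qn$, we get $w(J)\ge\gamma n^2q^{z}/4$, where
$$z=(2k+1)|J|+e_R(J)-D(|J|-2).$$
We claim that $z\le0$. If $|J|\le D/2$, then $z\le|J|(2k+1+D/4-D/3)\le0$. If $|J|>D/2$, then at least
$\frac{|J|}2(\frac{|J|}k-1)\ge(2k+2)|J|$ edges of $J$ lie inside the cliques $M_i$. These are not in $R$, so
$z\le1-s(J)-|J|\le0$. Thus Lemma~\ref{l:sample} applies with $m=a\gamma N^2/4$ and $b=\gamma qN^2/4$.

The family $\HH$ and the sets $R,T$ are determined by the sets $V_i$, the list of heavy pairs, the colorings, and the
restriction of $F$ to the $O(n^2/r)$ monochromatic pairs. This gives $e^{O(q^2n^2)}$ possibilities, and
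$q^2n^2=o(b)$. So whp every possible $\HH$ contains a separated family of $m/4$ maps with $\phi(R)\subseteq\Gamma$.
If $F$ is a completion of $\Gamma$, then each of these maps sends a member of $T$ to an edge of $F$. The light pairs
then contain at least $a\gamma N^2/16$ edges of $F$, which is impossible if $\eta<a\gamma/(16k^2)$.
\end{proof}

We also need a theorem of R\"odl~\cite{Ro}: for every $M$ and $\eta>0$ there is $c>0$ such that any graph on $N$ vertices
with no induced copy of $M$ has a set of at least $cN$ vertices whose density is at most $\eta$ or at least $1-\eta$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Recall that $p\ge p_0$. Fix a small $\eps>0$. Let $\theta_0=\eps p_0/10$ and $\theta_{i+1}=\eta(\theta_i)$, and
put $\eta=\min\{\theta_{k^2},\delta\}$. Let $c$ be R\"odl's constant for $\eta$, and put $\eps'=c\eta/2$.

The complement of $G=G(n,p)$ is distributed as $G(n,1-p)$, and $1-p\gg q$. So whp it satisfies the conclusion of
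Lemma~\ref{l:cross} for $\theta_0,\dots,\theta_{k^2}$. By a union bound, whp it also satisfies the conclusion of
Proposition~\ref{p:dense} on every vertex set of linear size. Moreover, whp $G$ has density $p+o(1)$ between any two
disjoint sets of linear size.

Suppose that $G'\subseteq G$ lies in $\PP$ and has at least $(1-\frac1{k-1}+\eps)p\binom n2$ edges. Then
$F=\overline{G'}$ is a completion of $\overline G$. Take an $\eps'$-regular partition of $G'$ into at least $1/\eps'$
parts. At most $2\theta_0n^2$ edges of $G'$ lie inside parts, in irregular pairs, or in pairs of density below
$2\theta_0$. Each remaining pair has density at most $p+o(1)$. By Tur\'an's theorem, there are $k$ parts
$W_1,\dots,W_k$ that are pairwise $\eps'$-regular with density at least $2\theta_0$ in $G'$.

Apply R\"odl's theorem to $F[W_i]$. The sparse alternative is excluded by Proposition~\ref{p:dense}. After averaging, we get
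sets $V_i\subseteq W_i$ of size exactly $c|W_i|$ with density at least $1-\eta$ in $F$. The pairs $(V_i,V_j)$ are
$\eta$-regular with density at most $1-\theta_0$ in $F$. One of the $k^2$ intervals $(\theta_{i+1},\theta_i)$, $0\le i<k^2$, contains
none of these $\binom k2$ densities. This contradicts Lemma~\ref{l:cross} for $\theta=\theta_i$.
\end{proof}

\subsection{The construction}

The next proof uses ideas from graph bootstrap percolation. Counting witness graphs of logarithmic size goes back
to~\cite{AL,BBM}, an edge count of the type \eqref{e:excess} is proved in~\cite{BBM,BK}, and tree-like steps are separated from costly
ones in~\cite{BKKP}. We avoid analyzing what follows a costly step by turning everything involved in it into a clique.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Now let $D=m_2(\overline L)>1$, and let $H$ be a subgraph of $\overline L$ with the fewest vertices that attains $D$.
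Then $H$ is induced. It is not complete, as $m_2(K_j)=(j+1)/2$ for $j\geq 3$. Write $v=v(H)$, $r=e(H)$ and
$s(H')=D(v(H')-2)+1-e(H')$. Then $s(H)=0$, and for some $\sigma\in(0,1]$ every proper subgraph $H'$ with at least three
vertices has $s(H')\ge\sigma$. Deleting a vertex shows that all degrees in $H$ exceed $D$. Also, $H$ is not separated by a
clique $U$ with $|U|\le2$. Otherwise the two sides $H_1,H_2$, each including $U$, would have at least three vertices, and
$s(H)=s(H_1)+s(H_2)-s(U)>0$.

By monotonicity, it suffices to show that for small $c$, whp $\Gamma=G(n,cn^{-1/D})$ has a supergraph $F$ with $o(n^2)$ edges and no
induced copy of $H$.

\medskip\noindent\emph{The process.}
We maintain a set of \emph{points}, each with a projection to $[n]$, a family of sets of points called \emph{bags}, and a forest
whose nodes are the bags. Different trees have no point in common, adjacent bags share exactly two points, and the bags
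containing any given point form a subtree. Two distinct vertices are adjacent in $F$ if they are projections of points in a
common bag. Initially each edge of $\Gamma$ has its own isolated two-point bag. We call these bags, and their pairs of
points, \emph{primary}.

While $F$ contains an induced copy of $H$, do the following. For each of its $r$ edges choose a bag and two points in that bag
that project onto the edge. Among the chosen points, identify those with equal projection, leaving $v$ points.
\begin{itemize}
\item[(a)] If the $r$ chosen bags lie in $r$ different trees, add these $v$ points as a \emph{small} bag, and join it to the chosen bags,
its \emph{parents}.
\item[(b)] Otherwise proceed as follows. A subtree is \emph{closed} if it contains the parents of each of its small bags, and
the subtree \emph{spanned} by some bags of a tree is the least closed subtree containing them. In each tree with a chosen bag,
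take the subtree spanned by its chosen bags. Replace all these subtrees by a single \emph{large} bag, the union of their
bags. It inherits their remaining children.
\end{itemize}
Both steps preserve the required structure and add an edge to $F$. So the process ends, and the final graph has no induced
copy of $H$.

\medskip\noindent\emph{Counting edges.}
For a closed subtree $S$, let $v(S)$ be its number of points. Let $x(S)$ be its number of primary pairs, including those
absorbed into large bags, and let $d(S)$ be the total number of steps of type (b) that went into its large bags. With
$\rho(S)=D(v(S)-2)+1$, we claim that
\begin{equation}\label{e:excess}
x(S)\ge\rho(S)+\sigma d(S).
\end{equation}
The value $\rho(S)$ is the sum of the values $\rho(B)$ of its bags, minus the number of edges of the tree $S$. Each small bag has
$\rho(B)=r$ and accounts for $r$ of these edges, and all edges arise in this way. So $\rho(S)$ is the sum of $\rho(B)$ over its primary and large bags,
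and it suffices to check \eqref{e:excess} for a newly created large bag $B$.

Let $B$ come from the subtrees $S_i$. Let $H_i$ be formed by the edges of $H$ whose bags were chosen in $S_i$, and let
$y_i\ge v(H_i)$ be the number of chosen points of $S_i$ before identification. Then $|B|=v+\sum_i(v(S_i)-y_i)$, and hence
$$\rho(B)=\sum_i\big(\rho(S_i)-s(H_i)-D(y_i-v(H_i))\big).$$
If there are several subtrees, then some $H_i$ is a proper subgraph with at least two edges, so $s(H_i)\ge\sigma$. If there is only
one, then $y_1>v$. Indeed, otherwise the chosen points form an induced copy of $H$ in the graph in which every bag of $S_1$ is a clique. That
graph is a tree of cliques glued along edges. Since $H$ is not separated by a clique of order at most two, the copy would lie
in one bag, and $H$ would be complete. In both cases $\rho(B)\le\sum_i\rho(S_i)-\sigma$, and \eqref{e:excess} follows by induction.

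\medskip\noindent\emph{Counting graphs.}
Call a subtree \emph{relevant} if it is spanned by at most $r$ bags. In a relevant subtree a large bag has at most $r$
neighbors: it has no parents, so by minimality each branch at it contains one of the spanning bags.

Let $S$ be relevant, with $x(S)=x$ and $d(S)=d$. Its primary pairs form a graph $W$ with $x$ edges that covers all points of $S$, so $v(S)\le 2x$.
Up to isomorphism there are at most $K^xx^{Kd}$ possibilities for $W$, for a constant $K$. To see this, describe $S$ and the
at most $rd$ relevant subtrees absorbed in its history. Together they have $O(x)$ bags, so their shapes can be chosen in $e^{O(x)}$
ways. A bag can be glued to a primary or small parent in $O(1)$ ways. There are at most $rd$ gluings to large
parents, each possible in $O(x^2)$ ways. Finally, each step of type (b), with its chosen points and the position of the resulting
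bag, can be specified in $x^{O(1)}$ ways.

The projection maps the edges of $W$ to distinct edges of $\Gamma$. By \eqref{e:excess}, for given $x$ and $d$ the expected
number of such maps, summed over all possible $W$, is at most
$$K^xx^{Kd}\,n^{2+(x-1-\sigma d)/D}(cn^{-1/D})^x\le n^2(Kc)^x(x^Kn^{-\sigma/D})^d .$$
Take $c=e^{-3}/K$ and sum over $d$ and over $\log n<x\le2r\log n$. The sum is $o(1)$, so whp no relevant subtree with $x$ in this range
ever occurs.

Suppose that all relevant subtrees have $x\le\log n$ before some step. The subtree spanned by the new bag has
$x\le r\log n$. Any relevant subtree of the new tree is covered by this one and by at most $r$ old subtrees, each spanned by
two bags. So it has $x\le2r\log n$. It follows that whp $x\le\log n$ for all relevant subtrees throughout, and each bag has at most
$2\log n$ points. There are at most $2e(\Gamma)$ bags, since step (a) reduces the number of trees and step (b) does not increase
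the number of bags. Hence $e(F)=O(e(\Gamma)\log^2n)=o(n^2)$.
\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item
The term $10^4k^2$ in Theorem~\ref{t:main} is not optimized, but it cannot be deleted. Let $M=\overline L$ consist of $K_{2,3}$,
with sides $\{a,b\}$ and $\{a',b',c\}$, and a pendant edge $cc'$. Then $\chi(L)=3$ and $m_2(M)=5/3$. Let
$1-p\ll n^{-1/2}$, let $\Gamma$ be the complement of $G(n,p)$, and split $[n]$ into equal parts $V_1,V_2,V_3$. Form $F$ from $\Gamma$ by
making each part a clique and joining all pairs in $V_1\times V_2$ that have a common $\Gamma$-neighbor in $V_3$. Whp $F$ has
density $1/3+o(1)$.

As $M$ is triangle-free, an induced copy of $M$ in $F$ would have two vertices in each part. Up to symmetry these pairs are $aa'$, $bb'$, $cc'$.
One of the induced paths $b'ac$, $a'bc$, $acb$ would then have its center in $V_3$ and its ends in $V_1$ and $V_2$, which is
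impossible. So $\ex(G(n,p),\FF_L)\ge(2/3-o(1))\binom n2$, and \eqref{e:main} fails even when $n^{-3/5}\ll1-p\ll n^{-1/2}$.
The threshold for a general small graph $L$ remains open.
\item
We have not determined the threshold when $m_2(\overline L)=(\alpha+1)/2$, where $\alpha=\alpha(L)$. If $L$ has no isolated vertices
and $1-p\ll n^{-2/\alpha}$, then \eqref{e:main} fails for $\FF_L$, because whp one can destroy all independent $\alpha$-sets by isolating $o(n)$
vertices. For large $L$ the critical exponent thus lies between $2/(\alpha+1)$ and $2/\alpha$. The second value is correct for stars, since for
$1-p\gg n^{-2/\alpha}$ whp every set of linear size contains an independent $\alpha$-set.
\item
Theorem~\ref{t:main} applies to every hereditary property, but uses only one forbidden graph at each end of the range. When infinitely many graphs
are forbidden the true range can be larger. For example, \eqref{e:main} holds for bipartite graphs whenever $pn\to\infty$,
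including $p=1$.
\end{itemize}

\end{document}
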